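# Einstein Manifolds with Prescribed Symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Lie group $G$ with at most countably many components is the full isometry group of a complete connected Einstein manifold of negative scalar curvature, in every dimension $n\ge\max(5,\dim G+4)$. The action can be prescribed as well. If $G$ acts properly on a connected manifold $N$ of dimension at least $3$, with a free orbit of positive codimension, then $N\times\mathbb R^2$ has a complete Einstein metric whose isometries are exactly the elements of $G$. Consequently, every Lie group with finitely many components is the isometry group of a complete Einstein metric on some $\mathbb R^n$, and every Lie group is the isometry group of a globally hyperbolic vacuum spacetime.

## 1 Introduction

The more conditions one imposes on a geometric structure, the harder it is to give it a symmetry group chosen in advance. The following realization results are the closest to ours.

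1. Discrete groups can be realized in constant negative curvature.
   - Every finite group is the isometry group of a closed hyperbolic $3$-manifold [Koj], and in fact of a closed hyperbolic manifold of any dimension $\ge2$ [BL].
   - Every countable group is the isometry group of a complete hyperbolic surface [All].
2. Groups of positive dimension can be realized when no curvature condition is imposed.
   - Every compact Lie group is the isometry group of a compact Riemannian manifold [BD, SZ].
   - For a free action of a compact Lie group on a closed connected manifold, under suitable hypotheses, a generic invariant metric has no further isometries [Ch1, Ch2].
   - Every Lie group is the isometry group of a manifold equipped with a distance that need not be Riemannian [Nie].
3. There are holomorphic counterparts.
   - Every compact Lie group is the automorphism group of a strictly pseudoconvex domain [BD, SZ]. It is therefore the group of *holomorphic* isometries of a complete Kähler–Einstein metric [CY].
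   - Every connected Lie group is the automorphism group of a hyperbolic Stein manifold [Win].

These results leave the following question, to which we know of no earlier answer. Throughout, Lie groups have at most countably many components, as the isometry group of a connected manifold must.

**Question 1.1.** *Which Lie groups are full isometry groups of complete connected Einstein manifolds?*

Unwanted symmetries are usually removed by changing a metric on a small set. This is impossible for Einstein metrics, which are real-analytic. Moreover, for a general group one first has to produce a complete invariant Einstein metric, and if the group is not compactly generated, no quotient involved can be compact. Nevertheless, every Lie group occurs.

**Theorem 1.2.** *Let a Lie group $G$ act smoothly and properly on a connected manifold $N$. Suppose that*

- *$\dim N\ge3$, and*
- *some point has trivial isotropy group and an orbit of positive codimension.*

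*Put $M=N\times\mathbb R^2$ and $n=\dim M$. Then $M$ has a complete metric $g$ of bounded curvature such that*
$$\operatorname{Ric}_g=-(n-1)g,\qquad \operatorname{Isom}(M,g)=G,$$
*where $G$ acts on the first factor.*

**Corollary 1.3.** *Let $G$ be any Lie group.*

(a) *For every $n\ge\max(5,\dim G+4)$, the group $G$ is the isometry group of a complete connected Einstein $n$-manifold, on which it acts freely. If $G$ is connected, $n\ge\max(5,\dim G+3)$ suffices.*

(b) *For $n\ge\dim G+9$ the manifold can be taken simply connected.*

(c) *If $G$ has finitely many components, it is the isometry group of a complete Einstein metric on $\mathbb R^n$ for all large $n$.*

(d) *$G$ is the isometry group of a connected, globally hyperbolic, Ricci-flat Lorentzian manifold.*

The symmetry is broken at infinity, where local perturbations are available. Section 2 collects background and makes $N$ almost flat. Section 3 constructs metrics on $N\times\mathbb S^1$, close to a product, whose conformal group is exactly $G$. Section 4 realizes every such metric as the conformal infinity of an Einstein metric on $N\times\mathbb R^2$. The main point there is an explicit barrier, which gives estimates depending only on the dimension. Section 5 shows that isometries of the filling are determined by conformal maps at infinity, and completes the proofs.

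## 2 Preliminaries

Manifolds are smooth, second countable and without boundary. We use [Bes] as a general reference, and write

- $\operatorname{Rm}$, $\operatorname{Ric}$, $\operatorname{Scal}$ and $W$ for the Riemann, Ricci, scalar and Weyl curvatures;
- $\Delta=\operatorname{div}\operatorname{grad}$ on functions;
- $\wedge$ for the Kulkarni–Nomizu product of symmetric $2$-tensors;
- $\mathring R$ for the action $(\mathring Ru)_{ij}=R_{ipjq}u^{pq}$ of curvature on symmetric $2$-tensors, with the sign for which $\mathring Rg=\operatorname{Ric}$;
- $\beta_g u=-\operatorname{div}_gu+\frac12d\operatorname{tr}_gu$ for the Bianchi operator, and $\delta_g^*$ for the symmetrized covariant derivative of $1$-forms.

Proper actions admit slices, invariant metrics and invariant partitions of unity [Pal]. We also need two results from the literature.

**Theorem 2.1** (Omori–Yau principle [Yau]). *Let $F$ be a bounded $C^2$ function on a complete manifold with Ricci curvature bounded below. There are points $p_j$ with $F(p_j)\to\sup F$, $|\nabla F|(p_j)\to0$ and $\limsup\Delta F(p_j)\le0$.*

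**Theorem 2.2.** *Let $X$ be a connected Riemannian manifold of dimension at least $3$.*

(a) *A bi-Lipschitz homeomorphism of $X$ whose differential is conformal almost everywhere is a smooth conformal diffeomorphism* [Fer, LS].

(b) *A conformal diffeomorphism of $X$ is determined by its $2$-jet at one point* [Kob].

Greene [Gre] showed that every manifold has a complete metric of bounded curvature, and Müller and Nardmann [MN] found one in every conformal class. We need a simple equivariant version.

**Lemma 2.3.** *Let $G$ act properly on $N$, and let $\varepsilon>0$. There is a complete invariant metric $h$ on $N$ with $|\nabla^j\operatorname{Rm}_h|\le\varepsilon$ for $0\le j\le6$.*

*Proof.* Choose an invariant metric $h_0$. Choose also an invariant partition of unity $(\chi_i)_{i\ge1}$ whose supports project to a locally finite family of compact subsets of $N/G$. Put
$$w=\sum_i\varepsilon_i\chi_i,\qquad h=w^{-2}h_0,\qquad \rho=\sum_i i\chi_i,$$
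with constants $\varepsilon_i>0$.

If $(e_a)$ is a local $h_0$-orthonormal frame, then $(we_a)$ is $h$-orthonormal, and its structure functions are linear in $(w,dw)$. The components of $\nabla^j\operatorname{Rm}_h$ in this frame are therefore homogeneous polynomials of degree $j+2$ in the $(j+2)$-jet of $w$.

It follows that the required bounds, together with $|d\rho|_h\le1$, hold on $\operatorname{supp}\chi_i$ once the finitely many constants $\varepsilon_l$ that matter there are small. Each $\varepsilon_l$ is subject to finitely many such conditions, so all of them can be met.

The function $\rho$ is proper on $N/G$, so a Cauchy sequence for $h$ stays in $G\cdot K$ for some compact $K$. By invariance, closed balls of some fixed radius centered in $G\cdot K$ are compact. Thus $h$ is complete. ∎

## 3 Conformal rigidity

**Theorem 3.1.** *Let $G$ act properly on a connected manifold $X$ of dimension $d\ge4$, preserving a metric $\gamma_0$. Suppose that some point $x_0$ has trivial isotropy group and an orbit of codimension $b\ge2$. For every $\varepsilon\in(0,1)$ there is an invariant symmetric $2$-tensor $k$ such that*
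$$|\nabla^jk|_{\gamma_0}\le\varepsilon\quad(0\le j\le6),\qquad \operatorname{Conf}(X,\gamma_0+k)=G.\tag{3.1}$$

We first force all symmetries to preserve orbits, and then use directions orthogonal to the orbits to eliminate isotropy. This division is that of [Ch1, Sections 3 and 4], where isometries and compact groups are treated. The use of a dimension count to tell points apart in a generic metric goes back at least to Sunada [Sun].

By the slice theorem, a neighborhood of $Gx_0$ is equivariantly diffeomorphic to $G\times\mathbb R^b$, with $x_0=(1,0)$. Write $t_1,\dots,t_b$ for the coordinates on $\mathbb R^b$. Let $\mathcal K$ be the Fréchet space of invariant symmetric $2$-tensors supported over the closed unit ball. By invariance, the inequalities in (3.1) hold on an open neighborhood $\mathcal U_0$ of $0$ in $\mathcal K$.

For an invariant metric, let $H_i$ be the vector field on $G\times\mathbb R^b$ that is orthogonal to the orbits and projects to $\partial/\partial t_i$. It has the form
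$$H_i=\frac{\partial}{\partial t_i}+A_i(t),$$
where $A_i(t)$ belongs to the Lie algebra $\mathfrak g$ of left-invariant vector fields on $G$.

**Lemma 3.2.** *There are a nonempty open set $\mathcal U\subset\mathcal U_0$ and a closed ball $D\subset\mathbb R^b$ about $0$, of radius less than $1$, such that every $\gamma=\gamma_0+k$ with $k\in\mathcal U$ has the following properties.*

(a) *The fields $H_i$ and their iterated brackets span $T_{x_0}X$.*

(b) *With $\xi=\nabla t_1$, the symmetric tensor $W(\xi,\cdot,\xi,\cdot)$ vanishes nowhere on $G\times D$.*

*Proof.* Both properties, imposed at $x_0$, are open conditions on a finite jet. It is therefore enough to achieve them at $x_0$, one after the other, by arbitrarily small perturbations.

(a) Let $e_1,\dots,e_l$ be a basis of $\mathfrak g$. The vectors $(\operatorname{ad}H_1)^jH_2$ at $x_0$, for $1\le j\le l$, lie in $\mathfrak g$. Their determinant is a polynomial in the jets of $A_1$ and $A_2$. For
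$$A_1=0,\qquad A_2=\sum_{j=1}^l\frac{t_1^j}{j!}e_j,$$
these vectors are $e_1,\dots,e_l$. The determinant thus has only finitely many zeros on the segment from the given pair $(A_1,A_2)$ to this one. Move slightly along that segment, with a cutoff in $t$, keeping the metrics on the orbits and the inner products $\langle H_i,H_j\rangle$ fixed.

(b) Choose an invariant symmetric tensor $S$ which at $x_0$ is nonzero, trace-free and satisfies $S(\xi,\cdot)=0$. Add $\sigma t_1^2S$ to the metric, again with a cutoff. The $1$-jet at $x_0$ is unchanged, while $\operatorname{Rm}(x_0)$ changes by a nonzero constant times $\sigma\,dt_1^2\wedge S$. The Weyl part of $dt_1^2\wedge S$ is
$$dt_1^2\wedge S-\frac{|\xi|^2}{d-2}\,\gamma\wedge S.$$
Evaluating it on $(\xi,\cdot,\xi,\cdot)$ gives $\frac{d-3}{d-2}|\xi|^4S\ne0$. So (b) holds at $x_0$ for all small $\sigma\ne0$. ∎

On the open set $\Omega_\gamma=\{W_\gamma\ne0\}$, the classical normalization $\hat\gamma=|W_\gamma|_\gamma\,\gamma$ depends only on the conformal class of $\gamma$. Hence the map
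$$I=(I_0,\dots,I_{2d})\colon\Omega_\gamma\to\mathbb R^{2d+1},\qquad I_j=\Delta_{\hat\gamma}^{\,j}\operatorname{Scal}_{\hat\gamma},$$
is invariant under $\operatorname{Conf}(X,\gamma)$. The value $I_j(x)$ depends only on the $(2j+4)$-jet of $\gamma$ at $x$. We identify $D$ with $\{1\}\times D$.

**Lemma 3.3.** *Let $k\in\mathcal U$ and $x\in D$. Every vector in $\mathbb R^{2d+1}$ is the derivative of $I(x)$ in the direction of some element of $\mathcal K$. This element can be chosen with support in any given invariant neighborhood of $Gx$.*

*Proof.* Put $\tau=t_1-t_1(x)$. Let $S$ be an invariant symmetric tensor equal to $W(\xi,\cdot,\xi,\cdot)$ at $x$. Vary the metric in the direction
$$k_j=\chi\,\tau^{2j+4}S,$$
where $\chi$ is an invariant cutoff equal to $1$ near $Gx$. Denote derivatives in this direction by a dot, and smooth multiples of $\tau^i$ by $O(\tau^i)$.

We have $\dot I_i(x)=0$ for $i<j$. Near $x$,
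$$\dot{\operatorname{Rm}}=c_j\tau^{2j+2}\,dt_1^2\wedge S+O(\tau^{2j+3}),\qquad c_j\ne0,$$
and $\langle W,dt_1^2\wedge S\rangle=4|S|^2\ne0$ at $x$. Since $W$ is an orthogonal projection of $\operatorname{Rm}$, it follows that
$$\dot{\hat\gamma}=a\,\tau^{2j+2}\hat\gamma+O(\tau^{2j+3})$$
for a smooth function $a$ with $a(x)\ne0$. The variation formula for scalar curvature now gives
$$\dot I_j(x)=-(d-1)\,(2j+2)!\;a(x)\,|d\tau|_{\hat\gamma}^{2j+2}\ne0.$$
The matrix of derivatives of $I(x)$ along $k_0,\dots,k_{2d}$ is thus triangular and invertible. ∎

**Lemma 3.4.** *For a residual set of $k\in\mathcal U$ the following holds: if $x\in D$, $x'\in\Omega_\gamma$ and $I(x)=I(x')$, then $x'\in Gx$.*

*Proof.* By properness, the set of pairs $(x,x')\in D\times X$ with $x'\notin Gx$ is open. It is therefore a countable union of compact sets $L$. Fix one such $L$ and an integer $\nu\ge1$. Call $(x,x')\in L$ a *coincidence* for $k$ if
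$$|W|(x')\ge1/\nu\qquad\text{and}\qquad I(x)=I(x').$$
The set of $k\in\mathcal U$ admitting a coincidence is closed. We show that it has empty interior.

Fix $k$ in this set. Its coincidences form a compact set $L_0$. Apply Lemma 3.3 at each $(x,x')\in L_0$, with supports avoiding $x'$. By compactness, we obtain a finite-dimensional subspace $E\subset\mathcal K$ such that
$$(e,x,x')\longmapsto I_{\gamma+e}(x)-I_{\gamma+e}(x')$$
is a submersion on a neighborhood of $\{0\}\times L_0$ in $E\times X\times X$.

The zero set of this map in that neighborhood has dimension $\dim E+2d-(2d+1)<\dim E$. Its projection to $E$ therefore has measure zero. For small $e$, compactness of $L$ puts every coincidence for $k+e$ in the neighborhood just chosen. Hence almost every small $e$ has none. ∎

*Proof of Theorem 3.1.* By the Baire theorem we can choose $k$ as in Lemma 3.4. Let $f$ be a conformal diffeomorphism of $\gamma=\gamma_0+k$. Since $I$ is invariant under both $f$ and $G$, the map $f$ preserves each orbit in $G\times D$. After composing with an element of $G$, we may assume that $f(x_0)=x_0$.

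Over the interior of $D$, the map $f$ covers the identity and preserves orthogonality to the orbits. It therefore preserves each $H_i$, and fixes every point reached from $x_0$ by composing their local flows. By Lemma 3.2(a) and the Chow–Rashevskii theorem, these points fill a neighborhood of $x_0$. Theorem 2.2(b) gives $f=\mathrm{id}$. ∎

## 4 Einstein fillings

Fix $n\ge5$. In this section and the next, constants depend only on $n$ unless otherwise indicated. Put
$$V(r)=r^2-r^{3-n},\qquad \kappa=r^{1-n},\qquad \mathbb S^1=\mathbb R\big/\tfrac{4\pi}{n-1}\mathbb Z.$$
Since $V(1)=0$ and $V'(1)=n-1$, the expression
$$g_2=\frac{dr^2}{V}+V\,d\theta^2,\qquad r\ge1,\quad\theta\in\mathbb S^1,$$
defines a smooth complete metric on $\mathbb R^2$. The function $r$ is smooth on $\mathbb R^2$, and $r=1$ is the origin.

Let $(N,h)$ be a complete connected manifold of dimension $n-2$. Put
$$M=N\times\mathbb R^2,\qquad X=N\times\mathbb S^1,\qquad\gamma_0=h+d\theta^2.$$
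With $s=\log r$, we identify $\{r>1\}\subset M$ with $(0,\infty)\times X$. Given a metric $\gamma=\gamma_0+k$ on $X$, put
$$g_\infty=ds^2+e^{2s}\gamma.$$

**Theorem 4.1.** *There is $\varepsilon=\varepsilon(n)>0$ with the following property. If*
$$|\nabla^j\operatorname{Rm}_h|_h\le\varepsilon,\qquad|\nabla^jk|_{\gamma_0}\le\varepsilon\qquad(0\le j\le6),\tag{4.1}$$
*then $M$ has a complete metric $g$ of bounded curvature with $\operatorname{Ric}_g=-(n-1)g$, such that:*

(a) *$g$ is invariant under every isometry of $(N,h)$ that preserves $k$;*

(b) *$g$ is uniformly equivalent to $g_2+r^2h$, and $|\nabla^j(g-g_\infty)|_{g_\infty}\le Ce^{-s}$ on $\{r\ge3\}$ for $j\le2$;*

(c) *for some $w>0$ we have $\{r=1\}\subset\{|W_g|\ge w\}\subset\{r\le2\}$.*

No compactness assumption or injectivity radius bound is needed. The proof requires some preparation.

We begin with the *model* $g_2+r^2h$ in which $h$ is flat. This is the toral black hole, or AdS soliton, metric [Bes, Chapter 9], [HM], [And]. Its curvature operator is diagonal in any orthonormal frame adapted to the product. Planes tangent to $\mathbb R^2$, mixed planes, and planes tangent to $N$ have respective curvatures
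$$K_1=-\frac{V''}2=-1+\frac{(n-2)(n-3)}2\kappa,\qquad K_2=-\frac{V'}{2r}=-1-\frac{n-3}2\kappa,\qquad K_3=-\frac V{r^2}=-1+\kappa.$$
Thus $\operatorname{Ric}=-(n-1)g$, and $|W|=2w\kappa$ for a constant $w>0$.

For any metric, let $\lambda$ denote the largest eigenvalue of $\mathring R$ at each point.

**Lemma 4.2.** *There are constants $a,c>0$ such that $\psi=r^{-(n-7/4)}+a\,r^{-1}$ satisfies*
$$-\Delta\psi-2\lambda\psi\ge2c\,\psi$$
*in the model.*

*Proof.* In an adapted frame with sectional curvatures $K_{ij}$, we have $(\mathring Ru)_{ii}=\sum_{j\ne i}K_{ij}u_{jj}$, and $(\mathring Ru)_{ij}=-K_{ij}u_{ij}$ for $i\ne j$. The eigenvalues of $\mathring R$ are therefore

- $-K_1$ and $-K_3$, on the trace-free tensors of the two factors;
- $-K_2$, on mixed tensors;
- $-(n-1)$, on the metric;
- $K_1-2K_2$, on $(n-2)g_2-2r^2h$.

The last is the largest, so
$$2\lambda=2+n(n-3)\kappa.$$

On functions of $r$ we have $\Delta F=r^{2-n}\big((r^n-r)F'\big)'$. Hence
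$$(-\Delta-2\lambda)r^{-p}=c_p(\kappa)\,r^{-p},\qquad c_p(\kappa)=p(n-1-p)-2+\big(p^2-n(n-3)\big)\kappa.$$
The function $c_p$ is affine, and $0<\kappa\le1$. For $p=n-\frac74$,
$$c_p(0)=\tfrac34\left(n-\tfrac74\right)-2\ge\tfrac7{16},\qquad c_p(1)=(n-1)(p-n+2)=\tfrac{n-1}4.$$
So $c_p\ge\frac7{16}$ everywhere.

Also $c_1(0)=n-4\ge1$, so $c_1\ge\frac12$ outside a bounded interval of values of $r$. On that interval the contribution of $r^{-p}$ dominates once $a$ is small. ∎

Note that $\psi$ is comparable to $r^{-1}$. For general data satisfying (4.1), choose a cutoff $\chi(r)$ equal to $0$ for $r\le2$ and to $1$ for $r\ge3$, and put
$$g_*=g_2+r^2\big(h+\chi(r)k\big),\qquad E_*=\operatorname{Ric}_{g_*}+(n-1)g_*.$$

**Lemma 4.3.** *Let $\eta>0$. If $\varepsilon$ is small enough, depending on $n$ and $\eta$, then $g_*$ is complete and the following hold for $g_*$, with $C$ independent of $\eta$.*

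(a) *$|\nabla^j\operatorname{Rm}|\le C$ and $|\nabla^{j+1}\log r|\le C$ for $0\le j\le3$.*

(b) *$|E_*|+|\nabla E_*|\le\eta/r$.*

(c) *$-\Delta\psi-2\lambda\psi\ge c\,\psi$.*

(d) *$\big||W|-2w\kappa\big|\le\eta$.*

*Proof.* The metric $g_*$ is uniformly equivalent to $g_2+r^2h$, which is complete. On $\{r\ge3\}$,
$$g_*-g_\infty=\frac\kappa{1-\kappa}\,ds^2-\kappa\,e^{2s}d\theta^2.$$
This tensor and its first six $g_\infty$-covariant derivatives are $O(\kappa)$. The curvature of the warped product $g_\infty$ differs from the tensor of constant curvature $-1$ by $O(r^{-2})$, and the same bound holds for the first four derivatives of the difference. Moreover,
$$\operatorname{Hess}_{g_\infty}s=g_\infty-ds^2.$$

Let $R\ge3$. On $\{r\ge R\}$ these facts give (a), and also $|E_*|+|\nabla E_*|\le C/(Rr)$. They show too that $\lambda$, $|W|$ and $\Delta\psi/\psi$ differ there from their model values by $O(R^{-2})$. Choose $R$ so that (b)–(d) hold on this region.

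On $\{r\le R\}$, the metric $g_*$ is within $C_R\varepsilon$ of $g_2+r^2h$ in $C^6$. For the latter metric, the Hessian of $r$ is given by the model formula, and the curvature differs from the model expression only by the term coming from $\operatorname{Rm}_h$. All the assertions follow on this region once $\varepsilon$ is small. ∎

Fix $\alpha\in(0,1)$. We define the uniform $C^{j,\alpha}$ norm of a tensor on $(M,g_*)$ by pulling it back under all exponential maps to balls of one fixed small radius. By Lemma 4.3(a), these maps are local diffeomorphisms and the pulled-back metrics are uniformly controlled in $C^3$. Interior Schauder estimates therefore hold with uniform constants. Let $\mathcal B^j$ be the Banach space of symmetric $2$-tensors with norm
$$\|u\|_j=\|ru\|_{C^{j,\alpha}}.$$

**Proposition 4.4.** *The operator $P=\nabla^*\nabla-2\mathring R$ of $g_*$ is an isomorphism $\mathcal B^2\to\mathcal B^0$, and $\|P^{-1}\|\le C$.*

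*Proof.* Write $u=\psi v$. Lemma 4.3(c) gives
$$\big\langle\psi^{-1}Pu,v\big\rangle\ \ge\ -\tfrac12\Delta|v|^2-\big\langle\nabla\log\psi,\nabla|v|^2\big\rangle+c|v|^2.\tag{4.2}$$
If $u\in\mathcal B^2$, then $|v|^2$ is bounded. Since $\nabla\log\psi$ is bounded too, Theorem 2.1 yields
$$c\,\sup|u/\psi|\le\sup|Pu/\psi|.\tag{4.3}$$
Schauder estimates then give $\|u\|_2\le C\|Pu\|_0$.

For surjectivity, exhaust $M$ by smooth compact domains. On each domain, evaluating (4.2) at an interior maximum proves (4.3) for tensors vanishing on the boundary. The Dirichlet problem for $P$ has index zero, so it is uniquely solvable. Given $F\in\mathcal B^0$, the Dirichlet solutions of $Pu=F$ satisfy $|u|\le C\|F\|_0/r$, uniformly in the domain. By interior estimates, a subsequence converges to a solution in $\mathcal B^2$. ∎

*Proof of Theorem 4.1.* We use the Bianchi gauge, as in [Biq]. For $g=g_*+u$, put
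$$\Phi(u)=\operatorname{Ric}_g+(n-1)g+\delta_g^*\beta_{g_*}u.$$
The formula for the linearized Ricci tensor [Bes, Theorem 1.174] gives
$$\Phi(0)=E_*,\qquad D\Phi(0)u=\tfrac12\big(Pu+E_*\circ u+u\circ E_*\big).$$
Write $\Phi(u)=E_*+\frac12Pu+Q(u)$, so that $Q(0)=0$. By Lemma 4.3, $\|E_*\|_0\le C\eta$. Since the curvature is bounded and $r\ge1$, we also have
$$\|Q(u)-Q(u')\|_0\le C\big(\eta+\|u\|_2+\|u'\|_2\big)\|u-u'\|_2$$
for $u,u'$ in a fixed small ball of $\mathcal B^2$.

For a suitable $C'$ and small $\eta$, the map $u\mapsto-2P^{-1}(E_*+Q(u))$ is thus a contraction of the ball $\|u\|_2\le C'\eta$. Its fixed point solves $\Phi(u)=0$. This system is elliptic for small $u$, so $u$ is smooth. The metric $g=g_*+u$ is complete, has bounded curvature, and satisfies $\operatorname{Ric}_g\le-g$.

Put $\vartheta=\beta_{g_*}u$. Applying $\beta_g$ to $\Phi(u)=0$ and using the contracted Bianchi identity, we get
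$$0=2\beta_g\delta_g^*\vartheta=\nabla^*\nabla\vartheta-\operatorname{Ric}_g(\vartheta).$$
Hence $\frac12\Delta|\vartheta|^2\ge|\vartheta|^2$. As $\vartheta$ is bounded, Theorem 2.1 gives $\vartheta=0$. So $g$ is Einstein.

An isometry of $h$ preserving $k$ preserves $g_*$ and $r$. Uniqueness of the fixed point therefore gives (a). Part (b) follows from $\|u\|_2\le C'\eta$ and the estimate for $g_*-g_\infty$. Finally, $\big||W_g|-2w\kappa\big|\le C\eta$, while $\kappa=1$ on $\{r=1\}$ and $\kappa\le\frac1{16}$ on $\{r\ge2\}$. This gives (c) for small $\eta$. ∎

### 4.1 Related constructions

Perturbing an Einstein metric so as to change its conformal infinity is the method of Graham and Lee [GL], developed further in [Biq, Lee]. The use of weighted maximum principles for this purpose also comes from [GL]. In those works the conformal infinity is compact.

For toral black holes, deformations and nondegeneracy are studied in [ACD, CDK]. Anderson [And] and Bamler [Bam] use these metrics to close hyperbolic cusps. Here we need an inverse that is uniformly bounded over all almost flat $N$, which may be noncompact and collapsed. The pointwise inequality of Lemma 4.2 provides this. It is also where the analysis requires $n\ge5$.

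## 5 Full isometry groups

It remains to show that the filling has no symmetries beyond those of its conformal infinity. We keep the notation of Theorem 4.1.

**Theorem 5.1.** *There is an injective homomorphism*
$$\operatorname{Isom}(M,g)\to\operatorname{Conf}(X,\gamma),\qquad\varphi\mapsto f_\varphi,$$
*which sends every isometry of the form $\phi\times\mathrm{id}_{\mathbb R^2}$ to $\phi\times\mathrm{id}_{\mathbb S^1}$.*

Statements of this kind are familiar for conformally compact manifolds. We give a proof because $X$ may be noncompact and we have little regularity at infinity. All estimates below are uniform in $x\in X$ and in $\varphi$.

**Lemma 5.2.** *Let $\varphi$ be an isometry of $g$. For large $s$ we can write $\varphi(s,x)=(\sigma(s,x),f_s(x))$, and there is a bounded continuous function $\omega$ on $X$ such that*
$$\partial_s\sigma=1+O(e^{-s}),\qquad\sigma=s+\omega(x)+O(e^{-s}).$$

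*Proof.* By Theorem 4.1(b), both $|ds|$ and $|\partial_s|$ are $1+O(e^{-s})$ for large $s$. The error is integrable, so the distance to $\{r=1\}$ is $s+O(1)$. By Theorem 4.1(c), the distance to $\{|W_g|\ge w\}$ is also $s+O(1)$. This last set is invariant under all isometries. Therefore
$$|s\circ\varphi-s|\le C_0\tag{5.1}$$
for some constant $C_0>0$.

Theorem 4.1(b) also gives
$$\operatorname{Hess}s=g-ds^2+O(e^{-s}),\qquad\nabla_{\partial_s}\partial_s=O(e^{-s}).$$
By (5.1), the first formula holds with $\sigma=s\circ\varphi$ in place of $s$ and the same error. Fix $x$ and write a prime for $\partial_s$. Then
$$\sigma''=1-(\sigma')^2+O(e^{-s}),\qquad|\sigma'|\le1+O(e^{-s}).$$

By (5.1), every interval of length $4C_0$ contains a point at which $\sigma'\ge\frac12$. For large $s$, the equation prevents $\sigma'$ from crossing $\frac12$ downwards. Thus $\sigma'\ge\frac12$ for all $s\ge s_0$, with $s_0$ uniform.

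The function $y=1-\sigma'$ now satisfies
$$y'=-(1+\sigma')y+O(e^{-s}),\qquad 1+\sigma'\ge\tfrac32.$$
Hence $y=O(e^{-s})$. Integrating, we find that $\sigma-s$ converges uniformly, at the stated rate. ∎

*Proof of Theorem 5.1: the boundary map.* Since $\varphi$ preserves $g$, Theorem 4.1(b) and (5.1) show that $\varphi^*g_\infty$ and $g_\infty$ agree up to a relative error $O(e^{-s})$. Evaluating on $\partial_s$ gives
$$e^{2\sigma}|\partial_sf_s|_\gamma^2=1-(\partial_s\sigma)^2+O(e^{-s})=O(e^{-s}).$$
As $\gamma$ is complete, $f_s$ converges uniformly to a continuous map $f_\varphi$, and
$$d_\gamma\big(f_s(x),f_\varphi(x)\big)=O(e^{-3s/2}).\tag{5.2}$$

Evaluating instead on vectors tangent to $X$ gives
$$f_s^*\gamma\le\big(1+O(e^{-s})\big)e^{-2\omega}\gamma.$$
So $f_\varphi$ is Lipschitz, and
$$\limsup_{x'\to x}\frac{d_\gamma(f_\varphi(x),f_\varphi(x'))}{d_\gamma(x,x')}\le e^{-\omega(x)}.\tag{5.3}$$

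Write $\omega_\varphi$ for $\omega$. Uniform convergence gives
$$f_{\varphi\varphi'}=f_\varphi f_{\varphi'},\qquad\omega_{\varphi\varphi'}=\omega_\varphi\circ f_{\varphi'}+\omega_{\varphi'}.$$
In particular, $f_\varphi$ is a bi-Lipschitz homeomorphism. Applying (5.3) to $\varphi^{-1}$ as well, we see that the quotient in (5.3) converges to $e^{-\omega(x)}$. The differential of $f_\varphi$ is therefore conformal wherever it exists, which is almost everywhere. By Theorem 2.2(a), $f_\varphi\in\operatorname{Conf}(X,\gamma)$. The assertion about $\phi\times\mathrm{id}$ is immediate from the construction. ∎

*Proof of Theorem 5.1: injectivity.* Let $K$ be the kernel. For $\varphi\in K$, the limit just computed shows that $\omega_\varphi=0$. Lemma 5.2 and (5.2) then give
$$\sup_{\varphi\in K}d_g\big(p,\varphi(p)\big)=O\big(e^{-s(p)/2}\big).\tag{5.4}$$

Fix $x\in X$ and put $p_j=(j,x)$. By Theorem 4.1(b), the balls of radius $10$ about $p_j$ converge in $C^2$ to a ball in hyperbolic space. The orbits $Kp_j$ have diameter tending to zero. For large $j$, the orbit $Kp_j$ thus lies in a small convex ball of negative curvature and has a unique circumcenter $q_j$. This point is fixed by $K$, and $d_g(p_j,q_j)\to0$.

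Since $M$ is connected, $K$ acts faithfully on $T_{q_j}M$. Every nontrivial orthogonal transformation has a power that moves some unit vector by at least $\sqrt2$. If $K$ were nontrivial, one of its elements would therefore move some point $\exp_{q_j}v$, with $|v|=1$, by a distance bounded below independently of $j$. This contradicts (5.4). ∎

We can now assemble the pieces.

*Proof of Theorem 1.2.* Take $\varepsilon<1$ as in Theorem 4.1, and then $h$ as in Lemma 2.3. The manifold $X=N\times\mathbb S^1$ has dimension at least $4$, and the action of $G$ on it has a free orbit of codimension at least $2$. Theorem 3.1 provides an invariant $k$ satisfying (4.1), with $\operatorname{Conf}(X,\gamma_0+k)=G$.

Let $g$ be the metric given by Theorem 4.1. It is $G$-invariant, and the composite
$$G\hookrightarrow\operatorname{Isom}(M,g)\hookrightarrow\operatorname{Conf}(X,\gamma_0+k)=G$$
is the identity by Theorem 5.1. So the first map is a continuous bijective homomorphism, and hence an isomorphism of Lie groups. ∎

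*Proof of Corollary 1.3.* In parts (a)–(c) it suffices to produce a suitable $N$. Its dimension can always be raised by multiplying it by a Euclidean space.

(a) If $G$ is connected, take $N=G\times\mathbb R$. In general, let $B=\mathbb C\setminus\mathbb Z$. Its fundamental group is free of countably infinite rank, so there is a homomorphism $\pi_1(B)\to G$ whose image meets every component. The associated flat principal $G$-bundle $N\to B$ has connected total space of dimension $\dim G+2$.

(b) The homotopy groups of the classifying space $BG$ are countable. Hence there is a countable connected simplicial $2$-complex with a map to $BG$ that is bijective on $\pi_1$ and surjective on $\pi_2$. The mapping telescope of an exhaustion by finite subcomplexes is a homotopy equivalent, locally finite complex of dimension at most $3$. Embed it properly in $\mathbb R^7$, and let $B$ be an open regular neighborhood.

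The map $B\to BG$ classifies a smooth principal bundle $N\to B$. Its homotopy sequence shows that $N$ is connected and simply connected. Here $\dim N=\dim G+7$.

(c) Let $K$ be a maximal compact subgroup of $G$, so that $G/K$ is diffeomorphic to a Euclidean space. Embed $K$ in some $O(l)$, and let it act on $U=(\mathbb R^l)^l\oplus\mathbb R^3$, trivially on the last summand. A basis of $\mathbb R^l$ determines a free orbit of positive codimension. The proper $G$-manifold $N=G\times_KU$ is a vector bundle over $G/K$, and so is diffeomorphic to a Euclidean space.

(d) Take $(M,g)$ as in (a). The metric $-dt^2+t^2g$ on $(0,\infty)\times M$ is Ricci-flat. It is globally hyperbolic because $g$ is complete.

From a point $(t,p)$, future-directed timelike curves can be arbitrarily long, while the supremum of the lengths of past-directed ones is $t$. Every isometry therefore preserves the time orientation, the function $t$, and its gradient. So it has the form $\mathrm{id}\times\varphi$ with $\varphi\in\operatorname{Isom}(M,g)=G$. ∎

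**Remark 5.3.** Only the negative sign of the Einstein constant allows all Lie groups. For a positive constant, the isometry group is compact by Myers' theorem. In the Ricci-flat case, Milnor's volume argument [Mil] shows that finitely generated discrete groups of isometries have polynomial growth. Also, by Bochner's theorem, a negative Einstein manifold with an isometry group of positive dimension cannot be closed.

**Example 5.4.** In Theorem 1.2, the existence of a free orbit cannot be weakened to faithfulness of the action. Let $SO(3)$ act on the first factor of $N=\mathbb S^2\times\mathbb R$. The isotropy groups act irreducibly on the tangent planes of $\mathbb S^2$ and trivially on the remaining directions. Every invariant metric on $N\times\mathbb R^2$ is thus a warped product with round fibers, and is invariant under $O(3)$.
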